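\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Reconstructing a Riemannian metric]{Reconstructing a Riemannian metric from the Dirichlet--to--Neumann map in dimension three and higher}
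\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a reconstruction procedure for the anisotropic Calder\'on problem on a bounded domain in $\R^n$, $n\ge 3$. It is an iteration built from linear boundary integral equations and linear least squares problems. Near every smooth metric it converges in $C^\infty$, faster than any power of the number of steps. Under a priori bounds, finitely many starting points cover all metrics. We assume no analyticity, no knowledge of the conformal class, and no limiting Carleman weight.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge 3$, be a bounded connected open set with smooth boundary, and let $g$ be a smooth Riemannian metric on $\overline\Omega$. All functions will be real valued. The Dirichlet--to--Neumann map $\Lambda_g:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ is the symmetric operator defined by
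\[
\langle\Lambda_g f,f\rangle=\int_\Omega|\nabla u|_g^2\,dV_g,\qquad \Delta_gu=0\text{ in }\Omega,\quad u|_{\p\Omega}=f.
\]
It describes voltage and current measurements for the anisotropic conductivity $\gamma=(\det g)^{1/2}g^{-1}$, and every smooth positive definite conductivity has this form. If $\psi$ is a diffeomorphism of $\overline\Omega$ fixing the boundary, then $\Lambda_{\psi^*g}=\Lambda_g$. The anisotropic Calder\'on problem is to recover $g$ from $\Lambda_g$, up to this invariance.

Uniqueness for real analytic metrics goes back to \cite{LU}, \cite{LaU}. In a fixed conformal class it was proved in \cite{DKSU}, \cite{DKLS} for conformally transversally anisotropic (CTA) manifolds, under assumptions on the transversal manifold. We refer to \cite{Lin}, \cite{MS}, \cite{UW} for recent results near Euclidean and conformally Euclidean metrics. The recent preprint \cite{OAI} settles uniqueness in the smooth category. It proves that a smooth metric on a compact connected manifold of dimension at least three is determined by the measurements on any nonempty open part of the boundary, up to a diffeomorphism fixing that part.

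Much less is known about reconstruction. Isotropic conductivities were reconstructed in \cite{Nachman}, \cite{Novikov}, and the method was adapted to partial data in \cite{NS}. Potentials and conformal factors on known CTA manifolds were reconstructed in \cite{KSU}, \cite{FKOU}, and potential perturbations of the biharmonic operator in \cite{Yan}. These procedures require a known conformal class which admits a limiting Carleman weight, and a generic metric has no such weight \cite{LS}. Cylinders with product metrics can be treated by the boundary control method \cite{DKLS}. For general metrics, uniqueness and compactness allow one to compare the data with those of ever finer nets of metrics, but each gain in accuracy then calls for a new and larger search. We know of no other procedure that applies to general smooth metrics when $n\ge3$. The aim of this paper is to give one.

By boundary reconstruction, see Appendix \ref{app}, we may assume that $g$ is defined on $\R^n$, is Euclidean outside a compact set, and is known outside $\Omega$. Our a priori bounds refer to this extended metric.

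\begin{defn}
An a priori class $\cK$ is the set of all smooth metrics on $\R^n$ which are Euclidean outside a given compact set and satisfy $g\ge M_0^{-1}I$ and $\|g\|_{C^k}\le M_k$ for all $k\geq0$, with given constants $M_k$.
\end{defn}

Such a class is compact in $C^\infty$, and the $C^0$ and $C^\infty$ topologies agree on it. The following is our main result.

\begin{thm}\label{thm_main}
Let $n\ge3$, let $\cK$ be an a priori class, and let $g_0\in\cK$. The parameters of the iteration in Section \ref{sec_proof} and a number $\delta>0$ can be chosen, depending only on $\Omega$, $\cK$ and $g_0$, so that the following holds. If $g\in\cK$ and $\|g-g_0\|_{C^0}\le\delta$, then from $\Lambda_g$ and $g|_{\R^n\setminus\Omega}$ the iteration produces metrics $g^\tau$ on $\overline\Omega$, $\tau=\tau_0,\tau_0+1,\dots$, such that
\[
\|g^\tau-\psi^*g\|_{C^k(\overline\Omega)}\le C_{k,p}\,\tau^{-p}\qquad\text{for all }k,p.
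\]
Here $\psi$ is a diffeomorphism of $\overline\Omega$ fixing the boundary, independent of $\tau$.
\end{thm}

Apart from explicit formulas and the distance function of a known metric, each step involves only uniquely solvable linear problems. The metric $g_0$ is arbitrary, which gives a global statement.

\begin{cor}\label{cor_main}
Every a priori class $\cK$ contains finitely many metrics such that, for each $g\in\cK$, the iteration started from at least one of them converges as in Theorem \ref{thm_main}. Any of these runs which converges in $C^\infty$ to a metric with Dirichlet--to--Neumann map $\Lambda_g$ recovers $g$, up to a diffeomorphism fixing the boundary.
\end{cor}

\begin{rem}
The last assertion of Corollary \ref{cor_main} is the only place where \cite{OAI} is used. In particular, Theorem \ref{thm_main} contains an independent proof of local uniqueness near every smooth metric.
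\end{rem}

\begin{rem}
We do not prove convergence from an arbitrary starting point. The number of starting points in Corollary \ref{cor_main} is independent of the desired accuracy, but it may be enormous, and our constants are not explicit. We treat exact data on the whole boundary of a domain in $\R^n$. Local data, noise and general manifolds are not addressed.
\end{rem}

We now describe the proof. It has features in common with the Nachman--Street method \cite{NS}, in the form given in \cite{FKOU} and \cite{Yan}. There, solutions are selected by minimizing a Carleman weighted norm, and their traces are found from a uniquely solvable boundary equation built from the Dirichlet--to--Neumann map. We also use a weighted norm and a boundary equation, but in place of a limiting weight we take a weight $\Phi(x,y)\approx\tau d(x,y)$ depending on two points. Here $d$ is the distance of a complete negatively curved metric conformal to $g$. While \cite{Yan} uses the second order estimate twice in one variable, we use a second order estimate once in each of two variables. The outcome, Theorem \ref{thm_car}, is a Carleman estimate for functionals on harmonic functions, and it holds for every metric.

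We have no estimate for the opposite weight, so the boundary operator cannot be written down once and for all. Instead, we assemble it from an approximation of the Poisson kernel. Its inverse defines a least squares problem, whose solution is a better approximation. This allows us to increase $\tau$ by one and repeat.

Several ideas are borrowed. Points are represented by Poisson kernels as in \cite{LLS}, and coefficients are read off from finitely many solutions as in \cite{BU}. Carleman weighted least squares iterations appear in \cite{BBE}, and the smoothing step is of Nash--Moser type. The identity behind Theorem \ref{thm_car} is a second order analog of those of H\"ormander \cite{Hor} and Berndtsson \cite{Ber}. To our understanding, \cite{OAI} also studies kernels harmonic in two variables and localizes them near the diagonal, and we claim no priority for that point of view.

Section \ref{sec_norms} introduces the weighted norms, and Section \ref{sec_car} proves the Carleman estimate. The boundary integral equation and the least squares problem are studied in Section \ref{sec_NS}. Section \ref{sec_proof} contains the iteration and the proofs of the results above. Appendix \ref{app} recalls the reconstruction at the boundary.

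\section{The Hilbert space $\cH$ and weighted norms}\label{sec_norms}

Fix an open ball $D\supset\overline\Omega$. In Sections \ref{sec_norms}--\ref{sec_NS}, the metric $g$ belongs to a fixed a priori class, and all constants are uniform over this class.

Let $\cH=H^{-1/2}(\p D)$, so that $\cH^*=H^{1/2}(\p D)$. For $f\in\cH$, let $u^f$ be the $g$--harmonic function in $D$ with trace $f$. The map $f\mapsto u^f$ is an isomorphism onto the space of harmonic functions in $L^2(D)$, see \cite{LM}. The Poisson kernel $K_y\in\cH^*$ is defined by
\[
\langle K_y,f\rangle=u^f(y),\qquad y\in D .
\]
It is smooth and harmonic in $y$, and it depends continuously on $g$. For $f\in H^{1/2}(\p D)$, the restriction of $u^f$ to $D\setminus\overline\Omega$ is the unique minimizer of
\[
\int_{D\setminus\overline\Omega}|\nabla u|_g^2\,dV_g+\langle\Lambda_g u|_{\p\Omega},u|_{\p\Omega}\rangle,\qquad u|_{\p D}=f.
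\]
Hence $K_y$ is known for $y\in D\setminus\Omega$. This is how $\Lambda_g$ enters the reconstruction.

Let $L=a^{ij}\p_i\p_j+b^i\p_i$ be the positive multiple of $\Delta_g$ with $\tr a=n$. Conformal deformations like the following one are not new; we recall them from work of R. Yuan on manifolds with boundary.

\begin{lem}\label{lem_CH}
There is $\phi\in C^\infty(\R^n)$, depending only on the a priori class and on $D$, such that $\tilde g=e^{2\phi}a^{-1}$ is complete and has negative sectional curvature.
\end{lem}

\begin{proof}
Let $\theta=x_n+R$, with $R$ so large that $\theta\ge1$ wherever $a\neq I$. Set $\phi=e^{\kappa\theta}$, $\kappa\geq1$. Completeness follows from $\phi>0$. Let $\sigma$ be a $2$--plane, and compute with the metric $a^{-1}$. The curvature of $\tilde g$ on $\sigma$, multiplied by $e^{2\phi}$, equals
\[
\operatorname{sec}(\sigma)-\kappa\phi\tr_\sigma\nabla^2\theta-\kappa^2\phi|\nabla_\sigma\theta|^2-\kappa^2\phi^2|\nabla_{\sigma^\perp}\theta|^2 .
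\]
Where $\theta\ge1$, this is at most $C+C\kappa\phi-c\kappa^2\phi$, which is negative for large $\kappa$. Elsewhere the first two terms vanish.
\end{proof}

Let $d=d(x,y)$ be the distance of $\tilde g$. By the Cartan--Hadamard theorem, $d^2$ is smooth. Its derivatives are uniformly bounded on $\overline D\times\overline D$, where also $d\asymp|x-y|$.

For a constant $A\ge1$, to be fixed in Theorem \ref{thm_car}, we set
\begin{equation}\label{eq_h}
h(t)=\int_0^t\frac{r\,dr}{A+\sqrt{A^2+r^2}},\qquad \Phi(x,y)=h(\tau d(x,y)),\quad \tau\ge 2.
\end{equation}
Since $0\le1-h'(t)\le 2A/(A+t)$, we have
\begin{equation}\label{eq_h_bounds}
t-2A\log(1+t/A)\le h(t)\le t.
\end{equation}
For $y$ near $\overline\Omega$, define a Hilbert norm on $\cH$ by
\[
N_y(f)^2=\tau^n\int_D e^{-2\Phi(x,y)}u^f(x)^2\,dx,
\]
and let $N_y^*$ be the dual norm. For $S\in L^2(\Omega;\cH^*)$ we put
\[
\|S\|_\tau^2=\int_\Omega N_y^*(S_y)^2\,dy .
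\]

\begin{lem}\label{lem_norms}
The following hold for large $\tau$, with constants depending on $A$ but not on $\tau$.
\begin{itemize}
\item[(i)] $N_y^*(\p_y^\mu K_y)\le C\tau^{|\mu|}$ for $|\mu|\le2$.
\item[(ii)] If $u^f(y)=0$ and $\nabla u^f(y)=0$, then $N_y(f)\le C\tau^{-2}\|u^f\|_{C^2(\overline D)}$.
\item[(iii)] The norm $N_y$ changes by a bounded factor if $y$ is moved by $O(1/\tau)$, or if $\tau$ is replaced by $\tau+1$.
\item[(iv)] $\tau^n\int_\Omega e^{-2\Phi(x,y)}\langle S_x,f\rangle^2dx\le C\tau^{n+8A}\|S\|_\tau^2N_y(f)^2$.
\end{itemize}
\end{lem}

\begin{proof}
Interior estimates on a ball of radius $1/\tau$ give (i). Taylor's formula and \eqref{eq_h_bounds} give (ii), and $0\le h'\le1$ gives (iii). By \eqref{eq_h_bounds} and the triangle inequality,
\[
e^{-2\Phi(x,y)}e^{-2\Phi(x',x)}\le C\tau^{8A}e^{-2\Phi(x',y)}.
\]
Thus $\tau^ne^{-2\Phi(x,y)}N_x(f)^2\le C\tau^{n+8A}N_y(f)^2$. Multiplying by $N_x^*(S_x)^2$ and integrating, we obtain (iv).
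\end{proof}

\section{A Carleman estimate for functionals on harmonic functions}\label{sec_car}

In the following theorem $L$ acts in the variable $y$.

\begin{thm}\label{thm_car}
Let $n\ge3$. There are $A,C,\tau_1$ such that
\begin{equation}\label{eq_car}
\tau\|S\|_\tau\le C\|LS\|_\tau,\qquad S\in H_0^2(\Omega;\cH^*),\quad\tau\ge\tau_1.
\end{equation}
\end{thm}

Throughout this section, all Riemannian notions refer to $\tilde g$. Integrals and norms are taken over $(x,y)\in D\times\Omega$ unless a subset is indicated. The index $1$ refers to the variable $y$, and the index $2$ to $x$.

We begin with a reduction. Write $g=c^{4/(n-2)}\tilde g$ and $P=\Delta+V$, where $V=-\Delta c/c$. Then $P(cu)=c^{(n+2)/(n-2)}\Delta_gu$. Multiplication of harmonic functions by $c(x)$ and of $S_y$ by $c(y)$ changes our norms by bounded factors. We may therefore replace $L$ by $P$, and regard $S_y$ as a functional on $\{u\in L^2(D):Pu=0\}$. By density, we may take $S$ smooth and compactly supported. Put
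\[
Q_j=e^{-\Phi}P_je^{\Phi},\qquad Q_j^*=e^{\Phi}P_je^{-\Phi},\qquad j=1,2.
\]
The Riesz representation theorem gives
\[
\langle S_y,u\rangle=\tau^n\int_Dv_1(x,y)e^{-\Phi}u(x)\,dV(x),\qquad Q_2v_1=0,\qquad\|S\|_\tau^2=\tau^n\|v_1\|^2.
\]
The function $v_1$ is smooth in $D\times\Omega$, and it is smooth and compactly supported in $y$ as an $L^2(D)$--valued function. The functional $P_1S$ is represented by $Q_1^*v_1$, so $\tau^{-n/2}\|P_1S\|_\tau$ is the norm of the projection of $Q_1^*v_1$ onto $\ker Q_2$. The orthogonal complement of this kernel is the closure of $Q_2^*C_0^\infty(D\times\Omega)$. Hence it suffices to prove
\begin{equation}\label{eq_goal}
\tau\|v_1\|\le C\|F\|,\qquad F=Q_1^*v_1+Q_2^*v_2,\quad\text{for all }v_2\in C_0^\infty(D\times\Omega).
\end{equation}

We next record the geometry of the weight. Let $\eta=A/\tau$ and $\varrho=(d^2+\eta^2)^{1/2}$, and let primes denote derivatives in $d$. Then
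\begin{equation}\label{eq_ab}
\alpha:=\frac{\Phi'}{d}=\frac{\tau}{\varrho+\eta},\qquad\beta:=\Phi''=\frac{A}{\varrho(\varrho+\eta)},\qquad\frac{A}{2\varrho^2}\le\beta\le\alpha\le\tau^2.
\end{equation}
Let $\Pi$ be parallel transport from $y$ to $x$, and let $\perp$ denote the component normal to the geodesic. For a vector $Z=(Z_1,Z_2)$ tangent to the product, set
\[
Y=Z_2-\Pi Z_1,\qquad Z_r=\langle\nabla_1d,Z_1\rangle+\langle\nabla_2d,Z_2\rangle=\langle\nabla_2d,Y\rangle.
\]
The Hessian $\nabla^2d(Z,Z)$ on the product is the index form of the normal Jacobi field $J$ with end values $Z_1^\perp,Z_2^\perp$. In particular, it is nonnegative and depends only on these components. We have $d\int|J'|^2\ge|Y^\perp|^2$ and $\int|J|^2\ge cd(|Z_1^\perp|^2+|Z_2^\perp|^2)$. Since the curvature is negative, it follows that
\begin{equation}\label{eq_hess}
\nabla^2\Phi(Z,Z)\ge\beta Z_r^2+\alpha|Y^\perp|^2+c\,\alpha d^2\big(|Z_1^\perp|^2+|Z_2^\perp|^2\big).
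\end{equation}
The Jacobi equation also shows that, in parallel frames, the normal blocks of $d\,\nabla^2d$ are $I+O(d^2)$ on the diagonal and $-I+O(d^2)$ off the diagonal. In particular, the smooth functions $e_j=d\,\Delta_jd-(n-1)$ are $O(d^2)$.

From now on,
\[
Z_j=\nabla_jv_j-v_j\nabla_j\Phi,\qquad s=v_1+v_2,\qquad\cI=\int\nabla^2\Phi(Z,Z).
\]
We introduce the two quantities
\begin{align*}
\cE&=\cI+\|\alpha s\|^2+\|Q_1v_1\|^2+\|Q_2v_2\|^2,\\
\cR&=\sum_{j=1}^2\big(\tau^2\|v_j\|^2+\|\nabla_jv_j\|^2\big).
\end{align*}
Let $\ve=A^{-1/4}$. In the next two lemmas $C$ is independent of $A$, while $C_A$ may depend on it. We take $A$ large, and then $\tau$ large depending on $A$.

\begin{lem}\label{lem_identity}
We have
\[
\|F\|^2\ge\|Q_1v_1\|^2+\|Q_2v_2\|^2+8\cI-8n\|\alpha s\|^2-C\ve^2\cE-C\cR .
\]
\end{lem}

\begin{proof}
Since $Q_2v_1=0$ and $v_2$ has compact support,
\[
\|F\|^2=\|Q_1^*v_1\|^2+\|Q_2^*v_2\|^2+2([Q_2,Q_1^*]v_1,v_2).
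\]
Define
\begin{align*}
T_{jk}={}&8\nabla_j\nabla_k\Phi(Z_j,Z_k)+4v_k\langle\nabla_j\Delta_k\Phi,Z_j\rangle+4v_j\langle\nabla_k\Delta_j\Phi,Z_k\rangle\\
&+\big(2\Delta_j\Delta_k\Phi-8|\nabla_j\nabla_k\Phi|^2\big)v_jv_k .
\end{align*}
We claim that
\begin{equation}\label{eq_T}
([Q_2,Q_1^*]v_1,v_2)=\int T_{21},\qquad\|Q_j^*v_j\|^2-\|Q_jv_j\|^2=\int T_{jj}+O(\cR).
\end{equation}
For the first formula, note that covariant derivatives in $x$ commute with those in $y$, and that $V$ does not contribute. Let $p_i$ and $q_l$ be the components of $\nabla_2+\nabla_2\Phi$ and $\nabla_1-\nabla_1\Phi$. Summing over repeated indices, we have $[p_i,q_l]=-2\Phi_{il}$ and
\begin{gather*}
M_i:=[p_i,q_lq_l]=-4\Phi_{il}q_l-2\Phi_{ill},\\
[Q_2,Q_1^*]=2p_iM_i-[p_i,M_i]=2p_iM_i+4\Phi_{iil}q_l-8\Phi_{il}\Phi_{il}+2\Phi_{iill}.
\end{gather*}
Moving $p_i$ onto $v_2$ gives the first formula. For the second, we drop the index $j$. The symmetric and antisymmetric parts of $Q$ are $\Delta+|\nabla\Phi|^2+V$ and $2\langle\nabla\Phi,\nabla\rangle+\Delta\Phi$. The usual commutator computation gives
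\begin{align*}
\|Q^*v\|^2-\|Qv\|^2={}&8\int\big(\nabla^2\Phi(\nabla v,\nabla v)+\nabla^2\Phi(\nabla\Phi,\nabla\Phi)v^2\big)\\
&+\int\big(4\langle\nabla\Phi,\nabla V\rangle-2\Delta^2\Phi\big)v^2.
\end{align*}
Expand $T_{jj}$, integrate the terms containing $v\nabla v$ by parts, and use
\[
\dv(\nabla^2\Phi\,\nabla\Phi)=|\nabla^2\Phi|^2+\langle\nabla\Delta\Phi,\nabla\Phi\rangle+\operatorname{Ric}(\nabla\Phi,\nabla\Phi).
\]
The two expressions then differ by $\int(8\operatorname{Ric}(\nabla\Phi,\nabla\Phi)-4\langle\nabla\Phi,\nabla V\rangle)v^2$, which is $O(\cR)$. This proves \eqref{eq_T}.

It remains to sum the $T_{jk}$. We have $\Delta_k\Phi=\varphi(d)+\alpha e_k$, where $\varphi=\beta+(n-1)\alpha$. By \eqref{eq_ab}, $|\varphi'|\le C\alpha d/\varrho^2$ and $|\varphi''|\le C\alpha/\varrho^2$. Consequently,
\begin{align*}
\nabla_j\Delta_k\Phi&=\varphi'\nabla_jd+O(\tau),\\
\Delta_j\Delta_k\Phi&=\varphi''+(n-1)\varphi'/d+O(\tau^2),\\
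|\nabla_j\nabla_k\Phi|^2&=\beta^2+(n-1)\alpha^2+O(\tau^2).
\end{align*}
The scalar coefficients of the main terms do not depend on $j,k$. Therefore $\sum_{j,k}\int T_{jk}$ equals
\[
8\cI+\int8\varphi'sZ_r+\int\Big(2\varphi''+2(n-1)\frac{\varphi'}{d}-8\beta^2-8(n-1)\alpha^2\Big)s^2+O(\cR).
\]
Since $\varrho^{-2}\le2\beta/A$, the terms containing $\varphi$ are bounded by $C\ve^2\int(\alpha^2s^2+\beta Z_r^2)\le C\ve^2\cE$. Using $\beta\le\alpha$ completes the proof.
\end{proof}

The negative term in Lemma \ref{lem_identity} can be absorbed because $n<2(n-1)$.

\begin{lem}\label{lem_s}
We have $2(n-1)\|\alpha s\|^2\le\cI+C\ve\cE+C_A\cR$.
\end{lem}

\begin{proof}
Fix $d_1>0$ such that the balls of radius $4d_1$ centered in $\Omega$ lie in $D$, and set $d_0=A^{3/4}/\tau$. By \eqref{eq_ab},
\begin{equation}\label{eq_outer}
d^{-2}\le C\ve^2\beta\le C\ve^2\alpha\qquad\text{for }d\ge d_0.
\end{equation}
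The region $d\ge d_1$ contributes at most $C\cR$ to $\|\alpha s\|^2$. We treat the rest in three steps.

\emph{Step 1. Preliminaries.} Let $\omega=(\alpha^{-1}+d^2)^{-1}$. Then $|\nabla_2\omega|\le3\omega^{3/2}$, $\omega\le\alpha$ and $\omega\Phi'^2\le\alpha^2$. Multiply the equation $Q_2s=Q_2v_2$ by $\zeta(d)^2\omega s$, where $\zeta$ is a fixed cutoff equal to one on $[0,2d_1]$ and supported in $[0,3d_1]$. Integration by parts gives
\begin{equation}\label{eq_cacc}
\int_{d\le2d_1}\omega|\nabla_2s|^2\le C\cE.
\end{equation}
Note that $\omega\asymp d^{-2}$ for $d\ge d_0$. Put $\p_r=\langle\nabla_2d,\nabla_2\rangle$ and $X=\p_r-\langle\nabla_1d,\nabla_1\rangle$. Since $\Pi\nabla_1d=-\nabla_2d$, we have
\begin{align}
Y&=\nabla_2s-s\nabla_2\Phi-(\nabla_2+\Pi\nabla_1)v_1,\label{eq_Y}\\
Z_r&=\p_rs-\Phi's-Xv_1.\label{eq_Zr}
\end{align}

\emph{Step 2. The region $2d_0\le d\le d_1$.} Let $0\le\chi(d)\le1$ be supported in $[d_0,2d_1]$ and equal to one on $[2d_0,d_1]$, with $|\chi'|\le C/d$. From \eqref{eq_outer}, \eqref{eq_cacc} and \eqref{eq_Zr},
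\begin{equation}\label{eq_X_rough}
\int_{\supp\chi}d^{-2}(Xv_1)^2\le C\cE.
\end{equation}
We improve this by a Rellich identity. Let $G$ be the indefinite metric equal to $\tilde g$ in $x$ and to $-\tilde g$ in $y$. Its Laplacian is $\Box=\Delta_2-\Delta_1$. The $G$--gradient of $d$ is $X$, and $Xd=0$. Let $W$ be the $G$--gradient of $v_1$, with components $-\nabla_1v_1$ and $\nabla_2v_1$. Then
\[
-Q_1v_1=(Q_2-Q_1)v_1=\Box v_1+2\Phi'Xv_1+\big(\Phi'\Box d+V(x)-V(y)\big)v_1 .
\]
Multiply by $\mu Xv_1$, where $\mu=\chi^2/(\alpha d^3)$, and integrate by parts. The result is
\begin{align*}
\int(2\mu\Phi'-\mu')(Xv_1)^2={}&\int\mu\,\nabla^2d(W,W)-\int\mu\,(Q_1v_1)Xv_1-\frac12\int\mu\,(\Box d)\,G(W,W)\\
&-\int\mu\big(\Phi'\Box d+V(x)-V(y)\big)v_1Xv_1 .
\end{align*}
Here $2\mu\Phi'=2\chi^2d^{-2}$, and on $\supp\chi$ we have $\mu d\le C\ve^2$ and $|\mu'|\le C\ve^2d^{-2}$. By \eqref{eq_X_rough}, the terms with $\mu'$ and $Q_1v_1$ are $O(\ve^2\cE)$. Both $\Box d$ and $V(x)-V(y)$ are $O(d)$, and $\nabla_2v_1=\nabla_2s-\nabla_2v_2$. So by \eqref{eq_cacc}, the last two integrals are $O(\ve^2(\cE+\cR))$. Finally, $W+Z$ has normal components $0$ and $(\nabla_2s)^\perp$, whence
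\[
\mu\nabla^2d(W,W)\le2\mu\nabla^2d(Z,Z)+\frac{C\mu}{d}|\nabla_2s|^2\le C\ve^2\big(\nabla^2\Phi(Z,Z)+d^{-2}|\nabla_2s|^2\big).
\]
We conclude that
\[
\|\chi d^{-1}Xv_1\|^2\le C\ve^2(\cE+\cR).
\]
Now multiply \eqref{eq_Zr} by $\chi^2\alpha d^{-1}s$ and integrate. After an integration by parts, the term with $\p_rs$ is bounded by $C\int_{\supp\chi}\alpha d^{-2}s^2\le C\ve^2\cE$. Also $\|\chi d^{-1}Z_r\|^2\le C\ve^2\cI$ by \eqref{eq_outer}. Hence
\begin{equation}\label{eq_step2}
\|\chi\alpha s\|^2\le C\ve^2(\cE+\cR).
\end{equation}

\emph{Step 3. The region $d\le2d_0$.} Let $\alpha_0=\tau^2/(2A)$. For $f_1,f_2\in C_0^\infty(\R^n_w\times\R^n_y)$, the Euclidean inequality
\begin{equation}\label{eq_flat}
\|(\p_w-\alpha_0w)f_1-\p_yf_2\|^2\ge2(n-1)\alpha_0\|f_1\|^2
\end{equation}
holds. Indeed, take the Fourier transform in $y$ and keep only the $n-1$ components orthogonal to the frequency. They do not contain $f_2$, and to each of them we apply $\|(\p_t-\alpha_0t)f\|^2=\|(\p_t+\alpha_0t)f\|^2+2\alpha_0\|f\|^2$.

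Let $0\le\chi_0(d)\le1$ be equal to one for $d\le2d_0$ and supported in $d\le4d_0$, with $|\chi_0'|\le C/d_0$. On its support, $\alpha$ and $\beta$ equal $\alpha_0(1+O(\ve^2))$, and $\sqrt{\alpha_0}\,d_0\asymp\ve^{-1}$. Choose a partition of unity $\sum\theta_l(y)^2=1$, depending on $A$ but not on $\tau$, such that $\tilde g=I+O(\ve^2)$ near $\supp\theta_l$ in suitable affine coordinates. In these coordinates put $w=x-y$. Then $\p_x\Phi=\alpha_0w+O(\ve\sqrt{\alpha_0})$ and $\Pi=I+O(d)$. The operator $\nabla_2+\Pi\nabla_1$ annihilates $\chi_0$. Identifying vectors with covectors, we obtain from \eqref{eq_Y} that
\[
\theta_l\chi_0Y=(\p_w-\alpha_0w)(\theta_l\chi_0s)-\p_y(\theta_l\chi_0v_1)+r_l .
\]
Here $\p_y$ is taken at fixed $w$, the error $r_l$ is supported in $d\le4d_0$, and
\[
|r_l|\le C\ve\sqrt{\alpha_0}\,|\theta_ls|+C_A\big(|v_1|+\tau^{-1}|\nabla_1v_1|\big).
\]
Apply \eqref{eq_flat}, multiply by $\alpha_0$ and sum over $l$. Since $\nabla^2\Phi(Z,Z)\ge\beta|Y|^2$, this gives
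\[
2(n-1)\|\chi_0\alpha s\|^2\le\cI+C\ve\cE+C_A\cR.
\]
Together with \eqref{eq_step2}, this proves the lemma.
\end{proof}

For $n\ge3$ we have $n/(2(n-1))\le3/4$. By Lemmas \ref{lem_identity} and \ref{lem_s}, we can fix $A$ so large that
\begin{equation}\label{eq_E}
\cE\le C(\|F\|^2+\cR).
\end{equation}
Constants may now depend on $A$. The negative curvature lets us absorb the part of $\cR$ away from the diagonal.

\begin{lem}\label{lem_local}
There is $R>0$ such that, for large $\tau$,
\[
\cE+\cR\le C\big(\|F\|^2+\tau^2\|v_1\|^2_{\{\tau d\le R\}}\big).
\]
\end{lem}

\begin{proof}
Fix $j$, drop it from the notation, and let $\p_r=\langle\nabla_jd,\nabla_j\rangle$. Recall that $v_j$ has compact support in the variable with index $j$. Pairing $Qv$ with $v$ gives
\begin{equation}\label{eq_grad}
\|\nabla v\|^2\le C\tau^2\|v\|^2+C\tau^{-2}\cE.
\end{equation}
Let $\tau\ge R\gg A$, and let $\tilde v=\chi(\tau d/R)v$, where $0\le\chi\le1$ vanishes on $[0,1/2]$ and equals one on $[1,\infty)$. On the support of $\tilde v$,
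\[
|\Phi'-\tau|+|\nabla^2d|\le C\tau/R,\qquad|\Delta\Phi|\le C\tau^2/R,\qquad\alpha d^2\ge cR,
\]
with constants independent of $R$. Hence $f=(\Delta+\tau^2+2\tau\p_r)\tilde v$ satisfies $\|f\|\le\cE^{1/2}+C\tau R^{-1}\cR^{1/2}$. Pair $f$ with $\p_r\tilde v$. After integration by parts, the terms $\Delta+\tau^2$ contribute $O(\tau R^{-1}\cR)$, so
\[
\|\p_r\tilde v\|^2\le CR^{-1}(\cE+\cR).
\]
By \eqref{eq_hess}, also $\|(\nabla\tilde v)^\perp\|^2\le CR^{-1}\cI$. Pairing $f$ with $\tilde v$ now yields
\[
\tau^2\|\tilde v\|^2\le\|\nabla\tilde v\|^2+CR^{-1}(\cE+\cR)\le CR^{-1}(\cE+\cR).
\]
On $\{\tau d\le R\}$ we have $\alpha\ge c_R\tau^2$, so that $\tau^2\|s\|^2_{\{\tau d\le R\}}\le C_R\tau^{-2}\cE$. Using $v_2=s-v_1$ and \eqref{eq_grad}, we get
\[
\cR\le(CR^{-1}+C_R\tau^{-2})(\cE+\cR)+C\tau^2\|v_1\|^2_{\{\tau d\le R\}}.
\]
Combine this with \eqref{eq_E}, choosing first $R$ and then $\tau$ large.
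\end{proof}

To remove the last term we use the following result of \cite{DS}. On a connected Riemannian manifold of dimension at least two, the trace free part of the symmetrized covariant derivative, acting on trace free symmetric tensors of a given rank, has injective principal symbol. A tensor in its kernel which vanishes on a hypersurface vanishes identically.

\begin{proof}[Proof of Theorem \ref{thm_car}]
Suppose that \eqref{eq_goal} fails. Then there are sequences of parameters $\tau\to\infty$, of metrics converging in $C^\infty$, and of functions $v_1,v_2$, with
\[
\tau^n\|v_1\|^2=1,\qquad\tau^n\|F\|^2=o(\tau^2).
\]
By Lemma \ref{lem_local},
\begin{equation}\label{eq_seq}
\tau^n(\cE+\cR)=O(\tau^2),\qquad\tau^n\|v_1\|^2_{\{\tau d\le R\}}\ge c>0.
\end{equation}
Write $x=\exp_y(w/\tau)$, identifying $w$ with an element of $\R^n$ by a smooth orthonormal frame. Then $\Phi=h(|w|)$, and $\tau^ndV(x)=(1+O(d^2))\,dw$.

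Fix $R'>0$. On $\{|w|\le R'\}$ the quantities $\alpha,\beta,\omega$ are comparable to $\tau^2$. By \eqref{eq_hess}, \eqref{eq_cacc}, \eqref{eq_Y} and \eqref{eq_seq}, the function $(\nabla_2+\Pi\nabla_1)v_1$ is bounded in $L^2(dy\,dw)$ on this set. So is $\tau^{-1}\nabla_2v_1=\tau^{-1}(\nabla_2s-\nabla_2v_2)$. Differentiation in $y$ at fixed $w$ differs from $\nabla_2+\Pi\nabla_1$ by $O(d)\nabla_2$. Thus $v_1$, as a function of $(y,w)$, is bounded in $H^1(\Omega\times\{|w|<R'\})$.

A subsequence therefore converges in $L^2$ on each of these sets. The limit belongs to $L^2(\Omega\times\R^n)$, and we write it as $e^{-h(|w|)}U(y,w)$. By \eqref{eq_seq}, $U\neq0$. Since $Q_2v_1=0$, the function $U$ is harmonic in $w$. Its homogeneous part of degree $\ell$ is a trace free symmetric tensor field $U_\ell\in L^2(\Omega)$, which we extend by zero.

Let $p$ be a smooth trace free symmetric tensor field of rank $\ell+1$, with fixed components in our frames. Put $\Psi(x,y)=p_y(w,\dots,w)$, where $w=\tau\exp_y^{-1}x$. This is a harmonic polynomial in normal coordinates at $y$, so $P_2\Psi=O(\langle w\rangle^{\ell+1})$. From $w=-\tau\nabla_1(d^2/2)$ we get $\nabla_1w=-\tau(I+O(d^2))$ and $\nabla_1^2w=O(\tau d)$. As $p$ is trace free, it follows that
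\[
P_1\Psi=-2\tau(\ell+1)(\dv p)_y(w,\dots,w)+O(\langle w\rangle^{\ell+1}).
\]
The definition of $F$ gives
\[
\tau^{n-1}\int e^{-\Phi}F\Psi=\tau^{n-1}\int e^{-\Phi}(v_1P_1\Psi+v_2P_2\Psi).
\]
The left hand side tends to zero, and $\tau^n\|v_2\|^2=O(1)$. Since $e^{-h}$ decays exponentially, we may pass to the limit, and obtain
\[
\int_\Omega\int_{\R^n}e^{-2h(|w|)}U(y,w)(\dv p)_y(w,\dots,w)\,dw\,dV(y)=0.
\]
The field $\dv p$ is trace free of rank $\ell$. By orthogonality of spherical harmonics, $\int\langle U_\ell,\dv p\rangle\,dV=0$ for all $p$. So $U_\ell$ lies in the kernel of the operator described above, for the limiting metric, and it is smooth by ellipticity. It vanishes outside $\overline\Omega$, and hence $U_\ell=0$ for every $\ell$. This contradicts $U\ne0$.
\end{proof}

\section{A boundary integral equation with a two point weight}\label{sec_NS}

The norms $N_y$ involve the unknown interior values of harmonic functions. We now show that approximations of $K$ and $L$ are enough to work with them.

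Let $m=n+4A$. Suppose we are given $E\in L^2(\Omega;\cH^*)$ and an operator $\hat L=\hat a^{ij}\p_i\p_j+\hat b^i\p_i$, smooth on $\overline\Omega$, such that
\begin{equation}\label{eq_hyp}
\|E-K\|_\tau\le\tau^{-m},\qquad\|(\hat a,\hat b)-(a,b)\|_{L^\infty(\Omega)}\le\tau^{-3/2}.
\end{equation}
Let $\hat d$ be the length distance of the metric equal to $e^{2\phi}\hat a^{-1}$ in $\Omega$ and to $\tilde g$ outside, and put $\hat\Phi=h(\tau\hat d)$. For $y\in\overline\Omega$, we define a boundary integral operator $\cA_y:H^{-1/2}(\p D)\to H^{1/2}(\p D)$ by
\begin{equation}\label{eq_A}
\begin{aligned}
\cA_yf={}&\tau^n\int_{D\setminus\Omega}e^{-2\hat\Phi(x,y)}\langle K_x,f\rangle K_x\,dx\\
&+\tau^n\int_{\Omega}e^{-2\hat\Phi(x,y)}\langle E_x,f\rangle E_x\,dx,
\end{aligned}
\end{equation}
in the weak sense. It is known from the data and from $E,\hat L$.

\begin{prop}\label{prop_A}
Assume \eqref{eq_hyp}, with $\tau$ large. Then for each $\rho\in H^{1/2}(\p D)$ the boundary integral equation
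\begin{equation}\label{eq_BIE}
\cA_yf=\rho
\end{equation}
has a unique solution $f\in H^{-1/2}(\p D)$, and
\[
\tfrac12N_y^*(\rho)^2\le\langle\rho,\cA_y^{-1}\rho\rangle\le2N_y^*(\rho)^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq_hyp}, $|\hat d-d|\le C\tau^{-3/2}$, and so $|\hat\Phi-\Phi|\le C\tau^{-1/2}$. By Lemma \ref{lem_norms} (iv), replacing $E$ by $K$ changes $\langle\cA_yf,f\rangle^{1/2}$ by at most $C\tau^{-n/2}N_y(f)$. Hence $\frac12N_y(f)^2\le\langle\cA_yf,f\rangle\le2N_y(f)^2$, and the claims follow from the Riesz representation theorem.
\end{proof}

When $E=K$ and $\rho\neq0$, the solution of \eqref{eq_BIE} is a multiple of the trace of the harmonic function of least weighted norm subject to $\langle\rho,f\rangle=1$. This is the counterpart of the minimal norm solutions in \cite{NS}, \cite{Yan}.

\begin{prop}\label{prop_LS}
Assume \eqref{eq_hyp}, with $\tau$ large. Let $\cM$ be a closed affine subspace of $K+H_0^2(\Omega;\cH^*)$ containing $K$. Then the quadratic functional
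\begin{equation}\label{eq_J}
J(T)=\int_\Omega\langle\hat LT_y,\cA_y^{-1}\hat LT_y\rangle\,dy
\end{equation}
has a unique minimizer $E^+$ on $\cM$, and
\[
\|E^+-K\|_\tau\le C\tau\|(\hat a,\hat b)-(a,b)\|_{L^2(\Omega)}.
\]
\end{prop}

\begin{proof}
Let $S\in H^2_0(\Omega;\cH^*)$, extended by zero. On a ball of radius $O(1/\tau)$ we may freeze the norm $N_y^*$, by Lemma \ref{lem_norms} (iii), and apply the interior $H^2$ estimate to the components of $S$ in an orthonormal basis. Summing over a cover of bounded overlap and using \eqref{eq_car}, we get
\[
\|\nabla^2S\|_\tau+\tau\|\nabla S\|_\tau\le C(\|LS\|_\tau+\tau^2\|S\|_\tau)\le C\tau\|LS\|_\tau.
\]
Thus $\|(\hat L-L)S\|_\tau\le C\tau^{-1/2}\|LS\|_\tau$, and therefore
\begin{equation}\label{eq_coercive}
\tau\|S\|_\tau+\tau^{-1}\|\nabla^2S\|_\tau\le C\|\hat LS\|_\tau.
\end{equation}
By Proposition \ref{prop_A}, $J(T)\asymp\|\hat LT\|_\tau^2$. So $J$ is coercive on $\cM$ and has a unique minimizer. Since $J(E^+)\le J(K)$ and $LK=0$, Lemma \ref{lem_norms} (i) gives
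\[
\|\hat L(E^+-K)\|_\tau\le C\|(\hat L-L)K\|_\tau\le C\tau^2\|(\hat a,\hat b)-(a,b)\|_{L^2(\Omega)}.
\]
It remains to apply \eqref{eq_coercive} to $S=E^+-K$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Choice of coordinates}
Choose $\bff\in C^\infty(\p D;\R^N)$ whose $g_0$--harmonic extension $\bu_0$ has the following property near $\overline\Omega$. At each point, the pairs $(\nabla u,\nabla^2u)$ formed from the components of $\bu_0$ span the hyperplane given by the equation $\Delta_{g_0}u=0$. Local solutions with this property are obtained by rescaling a small ball and perturbing harmonic polynomials. Runge approximation and compactness then give $\bff$, cf. \cite{BU}. In particular, $\bu_0$ is an immersion near $\overline\Omega$.

For $\bU$ close to $\bu_0$ in $C^2(\overline\Omega)$, let $\mathcal C[\bU]=(\hat a,\hat b)$ be the pointwise minimizer of
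\[
|\hat a^{ij}\p_i\p_j\bU+\hat b^i\p_i\bU|^2,\qquad\hat a\text{ symmetric},\quad\tr\hat a=n.
\]
By the spanning property this quadratic problem is nondegenerate. Hence $\mathcal C[\bU]$ is a smooth function of $(\nabla\bU,\nabla^2\bU)$.

Let $\bu$ be the $g$--harmonic extension of $\bff$. It is known outside $\Omega$. Extend $\bu-\bu_0$ from $\overline D\setminus\Omega$ to $\overline D$ by Seeley's operator \cite{Seeley}, which is continuous in the $C^\infty$ topology, and add $\bu_0$. This gives a known map $\bw$, equal to $\bu$ outside $\Omega$.

As $\|g-g_0\|_{C^0}\to0$ within $\cK$, both $\bu$ and $\bw$ tend to $\bu_0$ in $C^\infty$. By the implicit function theorem, there is $\delta_0>0$ such that for $\|g-g_0\|_{C^0}\le\delta_0$ the equations
\[
\p_i\bw(y)\cdot\big(\bu(\psi(y))-\bw(y)\big)=0,\qquad i=1,\dots,n,
\]
have a unique solution $\psi(y)$ close to $y$. The map $\psi$ is a diffeomorphism, equal to the identity outside $\Omega$. It is uniformly bounded in each $C^k$, and it tends to the identity in $C^\infty$ as $g\to g_0$.

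We replace $g$ by $\psi^*g$, which does not change the data. The new metrics lie in a fixed a priori class, for which we choose $\phi$ and $A$. After decreasing $\delta_0$, we have
\begin{equation}\label{eq_gauge}
\p_i\bw\cdot(\bu-\bw)=0,\qquad\mathcal C[\bu]=(a,b)\qquad\text{on }\overline\Omega,
\end{equation}
and the matrix $(\p_i\bw\cdot\p_j\bu)$ is uniformly invertible.

Let $\cM$ be the set of $T\in H^2(\Omega;\cH^*)$ which have the same Cauchy data on $\p\Omega$ as $K$ and satisfy
\[
\langle T_y,1\rangle=1,\qquad\p_i\bw(y)\cdot\big(\langle T_y,\bff\rangle-\bw(y)\big)=0,\quad i=1,\dots,n,
\]
for almost every $y$. This closed affine space is known, and $K\in\cM$ by \eqref{eq_gauge}.

\begin{lem}\label{lem_gauge}
If $T\in\cM$, then $\tau^2\|\langle T-K,\bff\rangle\|_{L^2(\Omega)}\le C\|T-K\|_\tau$.
\end{lem}

\begin{proof}
The functional $T_y-K_y$ annihilates the constants and the $n$ harmonic functions $x\mapsto\p_i\bw(y)\cdot\bu(x)$. Their differentials at $y$ are uniformly independent. Subtracting a bounded combination of these functions, we can make each component of $\bu$ vanish at $y$ together with its gradient. Now apply Lemma \ref{lem_norms} (ii).
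\end{proof}

\subsection{The iteration}
Let $\mathcal S_\tau$ be the Fourier projection onto $\{|\xi|\le\tau^{1/4}\}$, applied after extension by zero outside $\Omega$. Let $E^{\tau_0}$ be the Poisson kernel of $g_0$, restricted to $\Omega$. Given $E^\tau$, we proceed as follows.
\begin{enumerate}
\item Set $\bU^\tau=\bw+\mathcal S_\tau(\langle E^\tau,\bff\rangle-\bw)$ and $(a^\tau,b^\tau)=\mathcal C[\bU^\tau]$.
\item Form the operators \eqref{eq_A} with $E=E^\tau$ and $(\hat a,\hat b)=(a^\tau,b^\tau)$.
\item Let $E^{\tau+1}$ be the minimizer of \eqref{eq_J} on $\cM$.
\end{enumerate}

To define the output, write the conductivity of $g$ as $\gamma=e^qa$. The identity $\dv(\gamma\nabla u)=e^qLu$ gives $\nabla q=a^{-1}(b-\dv a)$, and $q|_{\p\Omega}$ is known. Accordingly, let $q^\tau$ solve the Euclidean Dirichlet problem
\[
\Delta q^\tau=\dv\big((a^\tau)^{-1}(b^\tau-\dv a^\tau)\big)\text{ in }\Omega,\qquad q^\tau|_{\p\Omega}=q|_{\p\Omega},
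\]
and set
\[
\gamma^\tau=e^{q^\tau}a^\tau,\qquad g^\tau=(\det\gamma^\tau)^{1/(n-2)}(\gamma^\tau)^{-1}.
\]
The same formulas applied to $(a,b)$ return $g$.

\subsection{Convergence}
We measure the error by
\[
\sigma_\tau=\|E^\tau-K\|_\tau+\tau^2\|\langle E^\tau-K,\bff\rangle\|_{L^2(\Omega)}.
\]
The function $\bu-\bw$ is smooth, supported in $\overline\Omega$, and uniformly bounded in every $H^k$. Since
\[
\bU^\tau-\bu=\mathcal S_\tau\langle E^\tau-K,\bff\rangle-(1-\mathcal S_\tau)(\bu-\bw),
\]
we have, for all $k$ and $p$,
\begin{equation}\label{eq_smooth}
\|\bU^\tau-\bu\|_{H^k(\Omega)}\le C_k\tau^{k/4-2}\sigma_\tau+C_{k,p}\tau^{-p}.
\end{equation}

Suppose that $\sigma_\tau\le\tau^{-m}$, with $\tau$ large. Taking $k=n+2$ in \eqref{eq_smooth}, we get $\|\bU^\tau-\bu\|_{C^2}\le C\tau^{-2}$. Thus the first step is well defined and \eqref{eq_hyp} holds. By Propositions \ref{prop_A} and \ref{prop_LS}, the other two steps are well defined too. Lemma \ref{lem_gauge}, Lemma \ref{lem_norms} (iii) and Proposition \ref{prop_LS} give
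\[
\sigma_{\tau+1}\le C\|E^{\tau+1}-K\|_\tau\le C\tau\|\bU^\tau-\bu\|_{H^2(\Omega)}.
\]
Using \eqref{eq_smooth} with $k=2$, we arrive at
\begin{equation}\label{eq_rec}
\sigma_{\tau+1}\le C\tau^{-1/2}\sigma_\tau+C_p\tau^{-p}\qquad\text{for every }p.
\end{equation}

Take $p=m+1$. We can fix $\tau_0$ so large that, for $\tau\ge\tau_0$, all the preceding statements apply, $C\tau^{-1/2}\le1/2$, and $\sigma_\tau\le\tau^{-m}$ implies $\sigma_{\tau+1}\le(\tau+1)^{-m}$. With $\tau_0$ fixed, continuity of the Poisson kernel shows that $\sigma_{\tau_0}\to0$ as the metric tends to $g_0$. Choose $\delta\le\delta_0$ such that $\sigma_{\tau_0}\le\tau_0^{-m}$.

By induction, the iteration is well defined and \eqref{eq_rec} holds for all $\tau\ge\tau_0$. Hence $\sigma_{\tau+1}\le\sigma_\tau/2+C_p\tau^{-p}$, which implies $\sigma_\tau=O(\tau^{-p})$ for every $p$. By \eqref{eq_smooth}, $\bU^\tau\to\bu$ at this rate in every $C^k(\overline\Omega)$. The same is then true of $(a^\tau,b^\tau)\to(a,b)$ and, by elliptic regularity, of $g^\tau\to g$. Since $g$ here stands for the pullback of the original metric by $\psi$, Theorem \ref{thm_main} is proved. \qed

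\begin{proof}[Proof of Corollary \ref{cor_main}]
Finitely many of the neighborhoods given by Theorem \ref{thm_main} cover the compact set $\cK$. The last assertion is the uniqueness theorem of \cite{OAI}, quoted in the introduction.
\end{proof}

\appendix
\section{Boundary reconstruction and extension of the metric}\label{app}

Let $g$ be a smooth metric on $\overline\Omega$. In its boundary normal coordinates, $g=dt^2+g_t$, where $g_t$ is a family of metrics on $\p\Omega$. For $n\ge3$, it is shown in \cite{LU} that all the derivatives $\p_t^kg_t|_{t=0}$ can be computed recursively from the full symbol of $\Lambda_g$.

By the uniqueness of collars, there is a diffeomorphism of $\overline\Omega$ fixing the boundary which takes the Euclidean boundary normal coordinates to those of $g$ near $\p\Omega$. After pulling $g$ back by it, the Taylor series of $g$ along $\p\Omega$ is known in Cartesian coordinates. Borel's construction and a cutoff give a known metric on $\R^n\setminus\Omega$ which has this Taylor series and is Euclidean outside a compact set. Together with the metric in $\Omega$, it forms a smooth metric on $\R^n$, as assumed in the introduction.

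\end{document}
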